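# Extended matrix Gelfand-Dickey hierarchies: orthogonal reductions in even order

Claude

*Autonomous unpublished manuscript*

**Abstract**

For even $r$, the known discrete reductions of the extended matrix $r$-KdV systems lead only to Lie algebras of type $C$. Composing the adjoint with a Darboux transformation is shown to give a further involution, rational in the fields, which preserves both Poisson brackets. Its fixed point sets carry local bihamiltonian hierarchies of types $B$ and $D$. With these, every regular conjugacy class of a classical Weyl group is reached from $gl_n$. In particular, the Drinfeld-Sokolov hierarchy of the class $(\bar\rho,\bar\rho)$ of $D_{2\rho}$, with both brackets and all its flows, is a discrete reduction of the $2\times2$ matrix Gelfand-Dickey hierarchy. This settles a problem left open by Delduc, Fehér and Marshall.

## 1. Introduction

The hierarchies studied here have the Lax operator
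$$L=\ell+z_+(\partial+w)^{-1}z_-,\qquad \ell=\Lambda\partial^r+u_1\partial^{r-1}+\dots+u_r. \tag{1}$$
The constant matrix $\Lambda=\Delta^r$ is diagonal, with distinct non-zero entries. The fields $u_i,z_+,z_-,w$ are smooth complex matrix functions on $S^1$, of sizes $p\times p$, $p\times s$, $s\times p$, $s\times s$. We put $n=pr+s$. For a pseudodifferential operator $A$ we write $A_+$ and $A_-$ for its differential and integral parts, ${\rm res}\,A$ for the coefficient of $\partial^{-1}$, and $A^\dagger$ for its formal adjoint. We set ${\rm Tr}=\int{\rm tr\,res}$ and $\langle A,B\rangle={\rm Tr}\,AB$, so that ${\rm Tr}\,A^\dagger=-{\rm Tr}\,A$. "PB" stands for Poisson bracket and "DS" for Drinfeld-Sokolov.

Fehér and Marshall [1,2] derived these systems from $gl_n$ by DS reduction [3], and reduced them by involutions that send $L$ to a constant conjugate of $L^\dagger$. Types $B$, $C$ and $D$ appear in this way for odd $r$, but only type $C$ for even $r$. The conjugacy classes with negative cycles in types $B$ and $D$ are thus missed. The example singled out in [2] is the class $(\bar\rho,\bar\rho)$ of $D_{2\rho}$, whose KdV hierarchy [4] had no pseudodifferential operator model.

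Since then the DS construction has been extended to a large class of cyclic and quasi-cyclic elements [5,6]. De Sole, Kac and Valeri [7] found Lax operators for the ${\cal W}$-algebras of all classical Lie algebras. For the ${\cal W}$-algebra underlying $(\bar\rho,\bar\rho)$ their operator is scalar, of order $2\rho+1$. Its spectral problem has $2\rho+1$ growing exponents and so differs from the DS one, which has $4\rho$. Kac and van de Leur [8] attach reduced multicomponent BKP and DKP hierarchies to conjugacy classes by means of tau functions. Our concern is with phase spaces that have finitely many fields and two local PBs.

We construct an orthogonal reduction for every even $r=2\rho$ and all $p,s$, subject only to $s\ge1$ when $p$ is odd (Theorem 7). For $p\le2$ we prove that it coincides with DS reduction of $so_n$ (Theorem 10). The model for $(\bar\rho,\bar\rho)$ consists of the $2\times2$ differential operators $L=\Lambda\partial^{2\rho}+\cdots$ satisfying
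$$T_0L=L^\dagger T_0,\qquad T_0=\begin{pmatrix}\partial&-1\\1&0\end{pmatrix}. \tag{2}$$
For $p\ge3$ the reduced systems contain a field with values in an orthogonal group, and they lie outside the constructions of [4–6].

Several of the tools are borrowed. The scalar prototype of (2) is the BKP condition [9,3]. The transformation we use combines the Darboux transformations of constrained KP systems [10] with Schlesinger transformations [11]. The idea of proving that such maps are canonical by means of a quadratic $r$-matrix bracket occurs in [12]. The passage from a first order operator to a quasideterminant in section 5 follows [1,7].

## 2. Extended Gelfand-Dickey hierarchies

The space ${\cal M}_{\rm DS}$ of quadruples $(\ell,z_+,z_-,w)$ has two compatible PBs, $\{F,H\}_i={\bf X}^i_H(F)$. They are local, meaning that the Poisson tensors are matrix differential operators. We write $D=\partial+w$ and quote four facts from [1,2].

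(a) If $F_1,F_2$ are functions of $L$ with $\delta F_i=\langle X_i,\delta L\rangle$, then $\{F_1,F_2\}_2$ equals
$${\cal A}_L(X_1,X_2):=\langle LX_1,(LX_2)_+\rangle-\langle X_1L,(X_2L)_+\rangle. \tag{3}$$

(b) Under the second PB, $w$ generates the gauge transformations $(z_+,z_-,D)\mapsto(z_+G^{-1},Gz_-,GDG^{-1})$. For any $H$,
$$\begin{aligned}{\bf X}^2_H(z_+)&={\rm res}\Big(\ell\Big(\frac{\delta H}{\delta\ell}z_++\frac{\delta H}{\delta z_-}\Big)D^{-1}\Big)-z_+\frac{\delta H}{\delta w},\\ {\bf X}^2_H(w)&=\frac{\delta H}{\delta z_+}z_+-z_-\frac{\delta H}{\delta z_-}+\Big[\frac{\delta H}{\delta w},D\Big].\end{aligned} \tag{4}$$

(c) The second Poisson tensor at $\ell+\lambda$ is the second tensor at $\ell$ plus $\lambda$ times the first.

(d) There is a unique factorisation $L=g\hat Lg^{-1}$ with $\hat L$ diagonal and $g=1+\sum_{i\ge1}g_i\partial^{-i}$, the $g_i$ being off-diagonal. For constant diagonal $Q$ and $j\ge1$, the functions
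$$H_j^Q=\frac rj{\rm Tr}\,(Q\hat L^{j/r}),\qquad \hat L^{1/r}=\Delta\partial+\cdots, \tag{5}$$
are in involution. They satisfy ${\bf X}^2_{H^Q_j}={\bf X}^1_{H^Q_{j+r}}$ and generate the flows
$$\dot L=[(gQ\hat L^{j/r}g^{-1})_+,L]. \tag{6}$$

For a differential operator $P$ one has $(PD^{-1})_-={\rm res}(PD^{-1})D^{-1}$. If $\delta H=\langle X,\delta L\rangle$, this shows that the two terms in the first line of (4) are ${\rm res}(\ell Xz_+D^{-1})$ and ${\rm res}(L_-Xz_+D^{-1})$. Since $L$ is gauge invariant, we get
$${\bf X}^2_H(z_+)={\rm res}\big((LX)_+z_+D^{-1}\big),\qquad{\bf X}^2_H(w)=0. \tag{7}$$

From now on
$$r=2\rho,\qquad p=2k+m,\qquad m\in\{0,1\},\qquad h=k+m,\qquad s\ge m.$$
For $m=0$ our phase space ${\cal M}$ is ${\cal M}_{\rm DS}$. For $m=1$ we split $s=1+(s-1)$ and constrain $w$ to be block triangular:
$$z_+=(\phi,z),\qquad z_-=\binom{\psi}{y_-},\qquad w=\begin{pmatrix}w_0&\mu\\0&v\end{pmatrix}. \tag{8}$$
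The constraints are Casimirs of the first PB. For the second PB they are first class and generate the upper block-unitriangular gauge transformations. Both PBs and the flows therefore descend to the quotient by these transformations, which we call ${\cal M}$. If $s=1$ then again ${\cal M}={\cal M}_{\rm DS}$. We use (8) also for $m=0$, omitting $\phi,\psi,w_0,\mu$.

The next two lemmas allow PBs to be compared through the Lax operator.

**Lemma 1:** *Suppose that, at some point, two local PBs agree on a space $S$ of covectors whose annihilator $S^0$ is finite dimensional. Then they agree at that point.*

*Proof.* Their difference is a skew differential operator $\Pi$ with $\Pi(S)\subset S^0$. Hence $S_1=S\cap\ker\Pi$ has finite codimension in $S$, and $S_1^0$ is finite dimensional. By skewness the image of $\Pi$ lies in $S_1^0$. A differential operator of finite rank is zero. ∎

**Lemma 2:** *For any $w$, and $z_\pm$ in general position, a variation preserving $z_+D^{-1}z_-$ is an infinitesimal gauge transformation. On a dense subset of ${\cal M}$, the tangent vectors with $\delta L=0$, $\delta w_0=0$, $\delta v=0$ form a finite dimensional space.*

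*Proof.* On the real line write $D=G\partial G^{-1}$, $\Phi=z_+G$, $\Psi=G^{-1}z_-$. Let $\boldsymbol\Phi$ be the column of all derivatives of $\Phi$, and $\boldsymbol\Psi$ the row of all derivatives of $\Psi$. General position means that both have rank $s$ everywhere. This is a dense condition, because the bad jets lie in a complex subvariety, of real codimension at least two.

Expanding $\Phi\partial^{-1}\Psi$ and differentiating its coefficients gives $\delta(\boldsymbol\Phi\boldsymbol\Psi)=0$. Thus $\delta\boldsymbol\Phi=\boldsymbol\Phi C$ and $\delta\boldsymbol\Psi=-C\boldsymbol\Psi$ for a matrix function $C$. Comparison of successive derivatives gives $C'=0$. The variation is then the gauge transformation with parameter $\eta=\delta G\,G^{-1}-GCG^{-1}$, which is unique and hence periodic.

In ${\cal M}$ we have $\delta w_{21}=0$. Together with $\delta w_0=0$ and $\delta v=0$, this is a closed linear system of ordinary differential equations for $\eta_{21},\eta_{11},\eta_{22}$. The block $\eta_{12}$ has been factored out. ∎

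## 3. A Darboux transformation

We divide $p\times p$ matrices into blocks according to $p=h+k$, and write $\Lambda={\rm diag}(\Lambda_1,\Lambda_2)$. Let $q$ and $a$ be $h\times h$ matrix functions, with $q$ invertible. Splitting $h=k+m$, define
$$q=(b,b_0),\qquad q^{-1}=\binom c{c_0},\qquad T=\begin{pmatrix}\partial+a&-b\\c&0\end{pmatrix}. \tag{9}$$
Put $\alpha=q^{-1}(q'+aq)$ and $D_0=\partial+\alpha_{22}$. Using $(\partial+a)q=q(\partial+\alpha)$, one checks by multiplication that
$$T^{-1}=\begin{pmatrix}0&b\\-c&\partial+\alpha_{11}\end{pmatrix}+\binom{b_0}{\alpha_{12}}D_0^{-1}(c_0,-\alpha_{21}),\qquad T\binom{b_0}{\alpha_{12}}=\binom{b_0}0D_0. \tag{10}$$
The two block columns of $T^{-1}$ thus have orders at most $0$ and $1$. We call an operator *normal* if it has the form $\Lambda\partial^r+O(\partial^{r-1})$.

**Lemma 3:** *Let $L$ be normal. Then $\tilde L=TLT^{-1}$ is normal if and only if*
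$$b=(g_1)_{12},\qquad ab=b(g_1)_{22}-b'-(g_2)_{12}. \tag{11}$$
*In that case $\tilde g:=Tg\,{\rm diag}(\partial^{-1},\partial)$ has the form $1+O(\partial^{-1})$.*

*Proof.* The conditions (11) say exactly that $(Tg)_{12}=(\partial+a)g_{12}-bg_{22}$ has order at most $-2$. If they hold, then $(Tg)_{22}=cg_{12}=\partial^{-1}+\cdots$, and $\tilde g$ has the stated form. So $\tilde L=\tilde g\check L\tilde g^{-1}$ is normal, where
$$\check L={\rm diag}(\partial,\partial^{-1})\,\hat L\,{\rm diag}(\partial^{-1},\partial).$$

Conversely, let $\tilde L$ be normal, diagonalised by $\bar g=1+O(\partial^{-1})$. Then $S=\bar g^{-1}Tg$ intertwines two normal diagonal operators. It is diagonal because the entries of $\Lambda$ are distinct. Since $(Tg)_{22}$ has order at most $-1$, so does $S_{22}$. Hence $(Tg)_{12}=\bar g_{12}S_{22}$ has order at most $-2$. ∎

Write $\phi=\binom{\phi_1}{\phi_2}$ and $z=\binom{z_1}{z_2}$. Let ${\cal M}^\circ\subset{\cal M}$ be the open set on which $q:=((g_1)_{12},\phi_1)$ is everywhere invertible. On it we define $a$ by (11) and by $ab_0=b\phi_2+b_0w_0-b_0'$. The last equation means that
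$$\phi=\binom{b_0}{\alpha_{12}},\qquad w_0=\alpha_{22}. \tag{12}$$
On ${\cal M}^\circ$, local expressions may contain $1/\det q$.

**Proposition 4:** *The operator $N=TL$ has the form*
$$N=N_++y_+(\partial+v)^{-1}y_-. \tag{13}$$
*This identifies ${\cal M}^\circ$, by local formulae in both directions, with the set of all $(q,a,N_+,y_+,y_-,v)$ for which $T^{-1}N$ and $NT^{-1}$ are normal.*

*Proof.* For $m=1$ the gauge transformations act by $z\mapsto z-\phi\gamma$, and the condition $c_0z_1=0$ fixes them completely. We have
$$L_-=\phi D_0^{-1}\psi+K,\qquad K=(z-\phi D_0^{-1}\mu)(\partial+v)^{-1}y_-.$$
By (10), formula (13) holds with
$$y_+=\binom{z_1'+az_1-z_1v-bz_2-b_0\mu}{cz_1}.$$
The operator $NT^{-1}$ is normal by Lemma 3.

Conversely, take a tuple as in the statement, and define $\phi,w_0$ by (12). The lower block of $y_+$ and the gauge condition determine $z_1$. The upper block then determines $z_2$ and $\mu$. Now $N-TK$ is a differential operator, so (10) gives $T^{-1}(N-TK)=\ell+\phi D_0^{-1}\psi$ with unique $\ell$ and $\psi$. We obtain a point of ${\cal M}$, and Lemma 3 shows that the pair attached to it is the given $(q,a)$. ∎

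To express the second PB in these variables, introduce
$$R(Z)=T^{-1}(TZT^{-1})_+T-Z_+. \tag{14}$$
This operator is skew for $\langle\ ,\ \rangle$. Moreover, $\delta T=TR(Z)$ always comes from a variation of $(q,a)$. Indeed, it is a differential operator equal to $TB-AT$, where $A=(TZT^{-1})_-$ and $B=Z_-$. It therefore has order zero and vanishing $22$ block, with $\delta b=-{\rm res}\,B_{12}$ and $\delta c=-{\rm res}\,A_{21}$. The residue of the $22$ block gives $\delta(cb)=0$, which is the only further condition required.

Call an operator $\Theta$ *admissible* if $\langle\Theta,T^{-1}\delta T\rangle=0$ for every variation of $(q,a)$ that fixes the quantities (12). Here $(q,a)$ is varied freely, without regard to (11).

**Lemma 5:** *Let $\omega_i=\langle X_i,\delta L\rangle+\langle\Theta_i,T^{-1}\delta T\rangle$ be covectors on ${\cal M}^\circ$, with $\Theta_i$ admissible. Then*
$$\{\omega_1,\omega_2\}_2={\cal A}_L(X_1,X_2)+\langle LX_1,R(LX_2)\rangle-\langle LX_1-\Theta_1,R(LX_2-\Theta_2)\rangle. \tag{15}$$

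*Proof.* Denote the second term of $\omega_i$ by $\theta_i$. By (3) and skewness, it is enough to prove that
$$\{\theta_1,\langle X,\delta L\rangle\}_2=\langle\Theta_1,R(LX)\rangle,\qquad\{\theta_1,\theta_2\}_2=-\langle\Theta_1,R(\Theta_2)\rangle. \tag{16}$$
For $m=0$ all these terms vanish by admissibility.

Let $m=1$. The quantities $b,ab,\phi,w_0$ are coordinates on the pairs $(q,a)$, so
$$\theta_i=\int(\xi_i\,\delta\phi+\eta_i\,\delta w_0).$$
The operator $T\phi D_0^{-1}$ is differential precisely when $c\phi_1=0$ and $\phi_1'+a\phi_1=b\phi_2+\phi_1w_0$. The linearisation of these equations determines $(\delta\phi,\delta w_0)$ from $\delta T$, up to a term $(\phi\gamma,\gamma')$. Such a term does not change $T$, and therefore $\xi_i\phi=\eta_i'$.

For $\delta T=TR(Z)$ we may take $\delta\phi={\rm res}(Z_+\phi D_0^{-1})$ and $\delta w_0=0$, because then
$$\delta(T\phi D_0^{-1})=(TZT^{-1})_+\binom{b_0}0-T(Z_+\phi D_0^{-1})_+$$
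is differential. It follows that
$$\langle\Theta_i,R(Z)\rangle=\int\xi_i\,{\rm res}(Z_+\phi D_0^{-1})=\langle Z,\phi D_0^{-1}\xi_i\rangle. \tag{17}$$
With (7), this proves the first identity in (16).

Equation (17) also gives $R(\Theta_2)=-\phi D_0^{-1}\xi_2$, that is, $TR(\Theta_2)=-\binom{b_0}0\xi_2$. For this $\delta T$ we may take $\delta\phi=0$ and $\delta w_0=-\xi_2\phi$. Hence $\langle\Theta_1,R(\Theta_2)\rangle=-\int\eta_1\eta_2'$. On the other hand, (4) gives
$$\{\theta_1,\theta_2\}_2=\int\big(-\xi_1\phi\,\eta_2+\eta_1(\xi_2\phi-\eta_2')\big)=\int\eta_1\eta_2'.$$
This proves the second identity. ∎

**Proposition 6:** *The second PB of the covectors $\langle\tilde X_i,\delta\tilde L\rangle$ on ${\cal M}^\circ$ is ${\cal A}_{\tilde L}(\tilde X_1,\tilde X_2)$.*

*Proof.* The covector $\langle\tilde X,\delta\tilde L\rangle$ has the form used in Lemma 5, with $X=T^{-1}\tilde XT$ and $\Theta=[L,X]$. Then $LX-\Theta=XL$. If the $\Theta_i$ are admissible, (15) is therefore (3) with the projection $Z\mapsto Z_+$ replaced by $Z\mapsto T^{-1}(TZT^{-1})_+T$. This equals ${\cal A}_{\tilde L}(\tilde X_1,\tilde X_2)$.

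Adding to $\tilde X$ an operator of order less than $-r$ changes neither the covector nor ${\cal A}_{\tilde L}$. We show that such an addition can always make $\Theta$ admissible. We have
$$\langle\Theta,T^{-1}\delta T\rangle=\langle\tilde g^{-1}\tilde X\tilde g,[\Xi,\check L]\rangle,\qquad\Xi=\tilde g^{-1}\,\delta T\,g\,{\rm diag}(\partial^{-1},\partial).$$
The variations that fix (12) are parametrised by $\delta b$ and $\delta(ab)$. By (11),
$$\Xi_{12}=-\delta b\,\partial+\delta(ab)+(\text{terms of order zero linear in }\delta b)+O(\partial^{-1}).$$
Since $\check L$ is diagonal and normal, the coefficients of $\partial^{r+1}$ and $\partial^r$ in $[\Xi,\check L]_{12}$ depend on $(\delta b,\delta(ab))$ through a triangular differential operator. Its diagonal entries are, up to sign, differences of distinct entries of $\Lambda$, so it has a differential inverse.

Now add to $\tilde X$ the term $\tilde g(\partial^{-r-1}x_1+\partial^{-r-2}x_2)\tilde g^{-1}$, with $x_1,x_2$ in the $21$ block. This term pairs with exactly those two coefficients, so it can cancel any covector in $(\delta b,\delta(ab))$. ∎

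## 4. Discrete reductions

In the variables of Proposition 4, define
$$\sigma:(q,a,N_+,y_+,y_-,v)\mapsto\big((q^t)^{-1},-a^t,-N_+^\dagger,y_-^t,y_+^t,-v^t\big). \tag{18}$$
This sends $T$ to $-T^\dagger$ and $N$ to $-N^\dagger$. It therefore sends $L$ to $\tilde L^\dagger$ and $\tilde L$ to $L^\dagger$. Both are normal because $r$ is even, so $\sigma$ is an involution of ${\cal M}^\circ$. It also sends $\alpha$ to $-\alpha^t$, and hence $w_0$ to $-w_0$.

**Theorem 7:** *The involution $\sigma$ preserves both PBs, and $H_j^Q\circ\sigma=(-1)^{j+1}H_j^Q$. Its fixed point set ${\cal M}^\sigma$ is given by*
$$q^tq=1,\qquad a^t=-a,\qquad v^t=-v,\qquad y_-=y_+^t,\qquad N_+^\dagger=-N_+ \tag{19}$$
*together with*
$$\begin{aligned}N_{11}&=\Lambda_1\partial^{r+1}+\nu\partial^r+O(\partial^{r-1}),\\N_{21}&=b^t\Lambda_1\partial^r+b^t(\nu-a\Lambda_1)\partial^{r-1}+O(\partial^{r-2}),\\N_{22}&=(\Lambda_2-b^t\Lambda_1b)\partial^{r-1}+O(\partial^{r-2}),\end{aligned} \tag{20}$$
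*where $\nu$ is an arbitrary skew matrix function. The set ${\cal M}^\sigma$ carries two compatible local PBs. For odd $j$ and all $Q$, the flows (6) restrict to commuting bihamiltonian flows on it.*

*Proof.* The map $L\mapsto L^\dagger$ preserves the bracket (3). By Proposition 6, $L\circ\sigma=\tilde L^\dagger$ thus has the same second PBs as $L$. The current algebras of $w_0$ and $v$ are preserved by $w_0\mapsto-w_0$ and $v\mapsto-v^t$. The gauge transformations generated by $w_0$ and $v$ fix $L$ and $T$, so these fields commute with both $L$ and $\tilde L$.

Thus the second PB and its image under $\sigma$ agree on the differentials of $L,w_0,v$. By Lemmas 1 and 2 they agree on a dense set, and hence everywhere. The translation $\ell\mapsto\ell+\lambda$ fixes $g$, $q$ and $a$, and acts by $N\mapsto N+\lambda T$. It commutes with $\sigma$, so by (c) the first PB is preserved too.

The operator $\tilde L^\dagger$ is conjugate to $\check L^\dagger$ by an operator $1+O(\partial^{-1})$. The traces (5) are unchanged by diagonal conjugation, so they may be computed from $\check L^\dagger$. Its $r$-th root with leading term $\Delta\partial$ is $-(\check L^{1/r})^\dagger$. Since ${\rm Tr}\,A^\dagger=-{\rm Tr}\,A$, the sign $(-1)^{j+1}$ follows.

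A tuple fixed by (18) satisfies (19), and then $NT^{-1}=(T^{-1}N)^\dagger$. It remains to decide when $T^{-1}N$ is normal. This happens if and only if
$$N-T\Lambda\partial^r=\binom{\kappa\partial^r+O(\partial^{r-1})}{c\kappa\partial^{r-1}+O(\partial^{r-2})}$$
for some $h\times p$ matrix $\kappa$. Necessity follows from (9). For sufficiency, subtract $T\binom\kappa0\partial^{r-1}$ and use the orders of the columns of $T^{-1}$. Under (19) we have $c=b^t$ and $N_{12}=-N_{21}^\dagger$. So $\kappa=(\nu-a\Lambda_1,\ b\Lambda_2-\Lambda_1b)$, and the condition becomes (20).

Finally we apply the usual reduction by a Poisson involution, as in [2]. A local functional $F$ on ${\cal M}^\sigma$ extends to ${\cal M}^\circ$ by the same formula, and $\frac12(F+F\circ\sigma)$ is an invariant local extension. The induced PBs are the restrictions of the PBs of such extensions. For odd $j$, both $H_j^Q$ and $H^Q_{j+r}$ are invariant. Their vector fields are therefore tangent to ${\cal M}^\sigma$, and the relations in (d) restrict to it. ∎

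We next determine the Lie algebraic type of the reduction. The spectral problem of (1) is the system
$$(\ell-\lambda)\varphi+z_+\zeta=0,\qquad D\zeta=z_-\varphi,$$
whose solution space has dimension $n$.

**Proposition 8:** *On ${\cal M}^\sigma$ this solution space carries, for every $\lambda$, a non-degenerate symmetric bilinear form invariant under monodromy.*

*Proof.* Apply $T$ to the first equation and eliminate the first $m$ components of $\zeta$. The result is ${\cal N}_\lambda\Phi=0$, where
$${\cal N}_\lambda=\begin{pmatrix}N_+-\lambda T&y_+\\-y_+^t&\partial+v\end{pmatrix}=-{\cal N}_\lambda^\dagger. \tag{21}$$
The two systems are equivalent, since a vector that $T$ maps to a multiple of $\binom{b_0}0$ is a multiple of $\phi$. Lagrange's identity
$$\Phi_1^t\,{\cal N}_\lambda\Phi_2+({\cal N}_\lambda\Phi_1)^t\Phi_2=\Omega(\Phi_1,\Phi_2)'$$
defines a symmetric form $\Omega$ with periodic coefficients, which is constant on solutions.

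By (10), the elimination also works with a compactly supported source $F$. So ${\cal N}_\lambda\Phi_2=F$ has a solution on the line that vanishes far to the left. If a solution $\Phi_1$ lies in the kernel of $\Omega$, integration gives $\int\Phi_1^tF=0$ for all $F$. Hence $\Phi_1=0$. ∎

The exponents of the spectral problem that grow as $\lambda\to\infty$ have as leading terms the $pr$ values of $\lambda^{1/r}/\Delta_i$. A circuit of $\lambda$ about infinity permutes the $2\rho$ values belonging to each $i$ cyclically. On the $\rho$ pairs of opposite values this is a negative cycle $\bar\rho$. We complete these $p$ cycles by $1$-cycles, recalling that a class of type $D$ has an even number of negative cycles. With exponents denoting repetition, this adds three reduction rules to the four in [2]:
$$\begin{aligned}(r^p,1^{2l+1})&\ \Longrightarrow\ (\bar\rho^{\,p},1^l)\subset{\bf W}(B_{p\rho+l}),\\(r^p,1^{2l})&\ \Longrightarrow\ (\bar\rho^{\,p},1^l)\subset{\bf W}(D_{p\rho+l}),&&p\text{ even},\\(r^p,1^{2l})&\ \Longrightarrow\ (\bar\rho^{\,p},\bar1,1^{l-1})\subset{\bf W}(D_{p\rho+l}),&&p\text{ odd}.\end{aligned} \tag{22}$$

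**Corollary 9:** *Every regular conjugacy class of a Weyl group of type $B$, $C$ or $D$ labels a local bihamiltonian reduction of a system (1).*

*Proof.* By Springer's classification [13], tabulated in [4], the regular classes are as follows, with $d$ odd. In types $B$ and $C$ they are $(d^k)$ and $(\bar\rho^{\,p})$. In type $D$ they are $(d^k)$, $(d^k,1)$, $(\bar\rho^{\,2k})$, $(\bar\rho^{\,2k},1)$ and $(\bar\rho^{\,2k+1},\bar1)$. The classes of type $C$ and those without negative cycles occur in [2]. The others occur in (22) with $s\le2$. ∎

## 5. Comparison with Drinfeld-Sokolov reduction

Let $p\le2$. Then $h=1$, so on ${\cal M}^\sigma$ we have $q=\pm1$ and $a=\nu=0$. We take the component $q=1$. On it, $T=\partial$ if $p=1$ and $T=T_0$ if $p=2$. For $p=2$, $s=0$ this component is the set (2).

Let $V={\bf C}^n$ with its symmetric form, and write $x^*=(x,\cdot)$. We identify ${\cal G}=so_n$ with $\bigwedge^2V$ by $x\wedge y=xy^*-yx^*$. Take a nilpotent $f\in{\cal G}$ of Jordan type $(r+1,1^{s-1})$ if $p=1$, and $(r+1,r-1,1^s)$ if $p=2$. Grade $V$ and ${\cal G}$ by an $sl_2$ triple, so that $f$ has grade $-1$. The top space $V_\rho$ is spanned by a vector $\varepsilon_1$, and the top space of ${\cal G}$ is ${\cal G}_{r-1}=\varepsilon_1\wedge V_{\rho-1}$.

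For $p=1$ let $E=\frac12\varepsilon_1\wedge f\varepsilon_1$. For $p=2$ let $E$ be any element of ${\cal G}_{r-1}$ such that $f-E$ has $2r$ distinct non-zero eigenvalues.

The DS phase space [3–5] consists of the operators ${\cal L}=\partial+f+u$, with $u$ valued in ${\cal G}_{\ge0}$, modulo gauge transformations valued in $\exp{\cal G}_{>0}$. Any graded complement $U$ of $[f,{\cal G}]$ gives a global gauge section. The second PB is reduced from the current algebra $\dot{\cal L}=[\delta H/\delta u,{\cal L}]$, with gradients taken for the trace form. The first PB is its derivative along $u\mapsto u+\lambda E$.

**Theorem 10:** *There is a $\Lambda$ for which the DS phase space is isomorphic to the component $q=1$ of ${\cal M}^\sigma$, by a differential polynomial map that preserves both PBs. Every $\Lambda$ occurs. The DS Hamiltonians attached to the non-zero eigenvalues of $f-\lambda E$ span the same space as the $H_j^Q$ with $j$ odd. For $s\le1$ these are all the DS Hamiltonians.*

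*Proof. Step 1: normalisation.* The form $\beta(x,y)=(x,f^{r-2}y)$ on $V_{\rho-1}$ is symmetric and non-degenerate. For $p=1$ put $\Lambda^{-1}=-\beta(f\varepsilon_1,f\varepsilon_1)$.

For $p=2$ write $\tau_1=f\varepsilon_1$, $E=\varepsilon_1\wedge\tau_2$ and $\beta_{ij}=\beta(\tau_i,\tau_j)$. Since $E$ has rank two, the characteristic polynomial of $f-E$ reduces to a $2\times2$ determinant. It shows that the $r$-th powers of the non-zero eigenvalues are $-\beta_{12}\pm\sqrt{\beta_{11}\beta_{22}}$. These are distinct and non-zero by assumption. Rescaling $\varepsilon_1$ with $E$ fixed, we can therefore arrange that $\beta_{11}=4\beta_{22}$. Put
$$\varepsilon_2=\tfrac12\tau_1-\tau_2,\qquad\Lambda_1^{-1}=-\beta_{12}-\tfrac12\beta_{11},\qquad\Lambda_2^{-1}=-\beta_{12}+\tfrac12\beta_{11}.$$
All pairs of distinct non-zero $\Lambda_i$ arise in this way. We have $\beta(\tau_1,\varepsilon_2)=\beta(\varepsilon_2,\varepsilon_2)=\Lambda_2^{-1}$ and
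$$E=\tfrac12\varepsilon_1\wedge f\varepsilon_1-\varepsilon_1\wedge\varepsilon_2.$$

Let $I$ be the matrix with columns $\varepsilon_1,\dots,\varepsilon_p$. Expanding $(\partial+f)^{-1}$ in powers of $f$, we find that $N^0=(I^*(\partial+f)^{-1}I)^{-1}$ equals
$$\Lambda\partial^{r+1}\quad(p=1),\qquad\begin{pmatrix}\Lambda_1\partial^{r+1}&-\Lambda_1\partial^r\\\Lambda_1\partial^r&(\Lambda_2-\Lambda_1)\partial^{r-1}\end{pmatrix}\quad(p=2). \tag{23}$$
These are the leading terms in (20).

Extend $I$ to $\hat I$ by an orthonormal basis $\varepsilon_i$, $i>p$, of the orthogonal complement of the span of all $f^jI$. These $s-m$ vectors have grade zero and are annihilated by $f$. We put ${\cal N}^0={\rm diag}(N^0,\partial)$.

*Step 2: the isomorphism.* Let $B$ be the matrix whose columns are the vectors $f^j\varepsilon_i$ of non-negative grade. They form a basis of $V_{\ge0}$. The identity
$$f^j\varepsilon_i=\varepsilon_i(-\partial)^j+(\partial+f)\sum_{l<j}f^l\varepsilon_i(-\partial)^{j-1-l}$$
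can be written as $B=\hat IC+(\partial+f)S$. The operator $S$ takes values in $V_{>0}$, so $B^*S=0$ and $\hat I^*S=0$.

Let $u=B\kappa B^*$, with $\kappa$ a skew matrix function, and put
$$\hat\Psi=(\partial+f)^{-1}\hat I{\cal N}^0-S\kappa C^\dagger.$$
Then $\hat I^*\hat\Psi=1$ and $B^*\hat\Psi=C^\dagger$. Consequently
$${\cal L}\hat\Psi=\hat I{\cal N},\qquad{\cal N}:={\cal N}^0+C\kappa C^\dagger=(\hat I^*{\cal L}^{-1}\hat I)^{-1}. \tag{24}$$
Explicitly, a term $\gamma\,f^j\varepsilon_i\wedge f^{j'}\varepsilon_{i'}$ of $u$ contributes to ${\cal N}$ the operator
$$(-\partial)^j\gamma\,\partial^{j'}e_{ii'}-(-\partial)^{j'}\gamma\,\partial^je_{i'i}, \tag{25}$$
where the $e_{ii'}$ are elementary matrices.

Let $U$ be spanned by the following elements:

- $f^j\varepsilon_i\wedge f^{j+1}\varepsilon_i$, for $i\le p$ and $0\le j\le\rho-i$;
- $f^{\lceil j/2\rceil}\varepsilon_1\wedge f^{\lfloor j/2\rfloor}\varepsilon_2$, for $0\le j\le r-2$, if $p=2$;
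- $\varepsilon_i\wedge\varepsilon_{i'}$, for $i<i'$ and $i'>p$.

Modulo $[f,{\cal G}]$ we have $fx\wedge y\equiv-x\wedge fy$. Hence $x\wedge f^{2j}x\equiv0$, and elements of negative grade vanish as well. For $p=2$ we also have $\varepsilon_1\wedge f^{r-1}\varepsilon_2\equiv0$, because $f^{r-1}\varepsilon_2$ is proportional to $f^r\varepsilon_1$. So $U$ spans ${\cal G}/[f,{\cal G}]$. Its dimension is $\rho+\binom s2$ for $p=1$ and $2r-2+2s+\binom s2$ for $p=2$. This is the dimension of the centraliser of $f$, so $U$ gives a gauge section.

By (25), $u\mapsto{\cal N}$ is a triangular affine bijection from this section onto the operators (21) with $\lambda=0$ that obey (19), (20) and $q=1$. Taking a Schur complement in (24) gives
$$N=(I^*{\cal L}^{-1}I)^{-1}. \tag{26}$$
Moreover $E\in U$, and (25) shows that $u\mapsto u+\lambda E$ becomes $N\mapsto N+\lambda T$. It is therefore enough to compare the second PBs.

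*Step 3: the brackets.* On both sides $v$ obeys the $so_{s-m}$ current algebra and commutes with $N$. By Lemma 1, and Lemma 2 applied to $N_-$, we need only consider the covectors $\langle Y,\delta N\rangle$. We may take $Y^\dagger=Y$. The same formula then defines a $\sigma$-invariant covector on ${\cal M}^\circ$, of the form used in Lemma 5 with $X=YT$ and $\Theta=LX$.

For $p=1$ every $\Theta$ is admissible. For $p=2$ admissibility reads
$$\langle Y,\Xi N+N\Xi^\dagger\rangle=0\quad\text{for all}\quad\Xi=\delta T\,T^{-1}=\begin{pmatrix}\delta q&\delta a-\delta q\,\partial\\0&-\delta q\end{pmatrix}. \tag{27}$$
The $21$ entry of $\Xi N+N\Xi^\dagger$ is $[N_{21},\delta q]+N_{22}(\delta a+\partial\circ\delta q)$. Its coefficients of $\partial^r$ and $\partial^{r-1}$ are $(\Lambda_2-\Lambda_1)\delta q$ and $(\Lambda_2-\Lambda_1)\delta a+{\rm const}\cdot\delta q'$. The corresponding coefficients of $N_{21}$ are constant on our component of ${\cal M}^\sigma$. We can thus achieve (27), without changing the covector there, by adding to $Y$ a term $x+x^\dagger$ with $x=e_{12}(\partial^{-r-1}x_1+\partial^{-r}x_2)$. For such $Y_1,Y_2$, formula (15) gives the induced bracket as ${\cal A}_N(Y_1,Y_2)$.

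On the DS side, a gauge transformation fixes $\varepsilon_1$ and, for $p=2$, adds a multiple of $\varepsilon_1$ to $\varepsilon_2$. It leaves (26) unchanged for $p=1$. For $p=2$ it acts by
$$N\mapsto(1+\gamma e_{12})N(1+\gamma e_{21}). \tag{28}$$
By (27) with $\delta q=0$, our covector annihilates the gauge directions. It may therefore be used to compute the reduced PB.

Put $\Psi={\cal L}^{-1}IN$. Then $\delta N=\Psi^\dagger\delta{\cal L}\,\Psi$, so the covector is $\langle\hat Y,\delta{\cal L}\rangle$ with $\hat Y=\Psi Y\Psi^\dagger$. Its gradient ${\rm res}\,\hat Y$ lies in ${\cal G}$, because $\hat Y$ is self-adjoint. Since
$$({\cal L}\hat Y)_+{\cal L}-{\cal L}(\hat Y{\cal L})_+=[{\rm res}\,\hat Y,{\cal L}],$$
the DS bracket is ${\cal A}_{\cal L}(\hat Y_1,\hat Y_2)$. Now ${\cal L}\hat Y=INY\Psi^\dagger$ and $\hat Y{\cal L}=\Psi YNI^*$. The constant matrices $I$ and $I^*$ pass through the projection $(\ )_+$, and $\Psi^\dagger I=I^*\Psi=1$. Hence
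$${\cal A}_{\cal L}(\hat Y_1,\hat Y_2)={\cal A}_N(Y_1,Y_2),$$
and the two brackets agree.

*Step 4: the Hamiltonians.* The DS Hamiltonians attached to a simple non-zero eigenvalue are the coefficients in the Floquet exponent of the corresponding formal solution of $({\cal L}-\lambda E)\Phi=0$. By the adjoint of (24), $\varphi=I^*\Phi$ satisfies $L\varphi=\lambda\varphi$. It is non-zero, since an eigenvector of $f-\lambda E$ annihilated by $I^*$ would be an eigenvector of $f$.

The exponent is therefore that of a diagonal entry $\hat L_{ii}$. By (20), this entry has no term in $\partial^{r-1}$. The standard scalar formula [14] then gives the exponent as
$$\int\frac{\lambda^{1/r}}{\Delta_i}-\frac1r\sum_{j\ge1}\lambda^{-j/r}H_j^{e_{ii}}.$$
The terms with even $j$ vanish by Theorem 7. For $s\le1$ the kernel of $f-\lambda E$ has dimension at most one. It contributes nothing to the centraliser in $so_n$, so there are no further DS Hamiltonians. ∎

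For $p=2$ and $s=0$ this is the required model of the class $(\bar\rho,\bar\rho)$. For $p=1$ and $s=1,2$ it exhibits the Lax operators of types $B_\rho$ and $D_{\rho+1}$ in [3] as fixed points of $\sigma$.

Formula (26) also yields a modification of the $(\bar\rho,\bar\rho)$ hierarchy. The DS Miura map is obtained by taking $u=\theta$ with values in ${\cal G}_0$. It is a Poisson map from the current algebra of ${\cal G}_0$ to the second PB [3,4]. Let $\theta_j$ be the matrix of $\theta$ on $V_j$, using the basis $f^{\rho-j}\varepsilon_1,\ f^{\rho-1-j}\varepsilon_2$ for $|j|<\rho$. Inverting the block bidiagonal operator ${\cal L}$ gives
$$N=\begin{pmatrix}-\partial-\theta_\rho&0\\0&1\end{pmatrix}(\partial+\theta_{\rho-1})\cdots(\partial+\theta_{1-\rho})\begin{pmatrix}-\Lambda_1&\Lambda_1\\\Lambda_1&\Lambda_2-\Lambda_1\end{pmatrix}\begin{pmatrix}\partial-\theta_\rho&0\\0&1\end{pmatrix}. \tag{29}$$
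A unique transformation (28) removes the coefficient of $\partial^{r-1}$ in $N_{21}$. After it, $L=T_0^{-1}N$ is the image of $\theta$ in (2).

## 6. Concluding remarks

The hierarchies of Theorem 7 are infinite for every $p$. Indeed, ${\cal M}^\sigma$ contains as an invariant subset the direct sums of $k$ systems with $p=2$ and $m$ systems with $p=1$. By Theorem 10 these are DS hierarchies, which have infinitely many independent flows [3,5].

For $p\ge3$ the systems do not come from a cyclic or quasi-cyclic element $f-\lambda E$ of $so_n$ (compare [15]). Such an $E$ would have grade $r-1$, the largest integral grade, and would preserve the integrally and half-integrally graded parts of $V$. On the integral part $E$ has rank at most two, since $r-1$ is odd. This allows at most $2r$ non-zero eigenvalues. On the half-integral part the non-zero eigenvalues are $r$-th roots of those of a product of two skew matrices, so they are multiple. There are thus at most $2r$ simple non-zero eigenvalues, whereas $pr$ are needed. The same count shows that the hypothesis on the largest grade in [4], which is stated there to hold for all classical algebras, fails for these classes. For $p\ge3$ the labels in (22) are meant in the spectral sense explained in section 4.

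The construction has two limitations. When $p$ is odd and $s\ge2$, the involution acts only after the Hamiltonian reduction (8); among the regular classes this concerns $(\bar\rho^{\,2k+1},\bar1)$ alone. When $s=2$, the DS hierarchy has an additional series of flows attached to the zero eigenvalue, which is not among the flows (6). For $p=1$ that series was put in Lax form in [16] by means of a second kind of pseudodifferential operator, and we have not extended this to $p>1$.
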